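# A direct proof of the mixed integer reformulation of folded concave penalized learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yao and Li (2016) showed that a quadratic loss with the SCAD penalty or the MCP can be minimized globally over a polyhedron by solving a mixed integer linear program. Their proof treats the two penalties separately and passes through a variational representation of each penalty and a nonconvex quadratic program. We give a short proof that needs neither device. Up to a constant, both penalties are differences of squared hinges, and a hinge $w=(t-\theta)_+$ satisfies $w^2=w(t-\theta)$. This identity makes the penalized objective linear wherever the first-order conditions hold. The argument recovers the original programs and needs no rank condition on the constraints. It also gives an exact variant whose proof avoids Farkas' lemma.

*AMS subject classifications.* Primary 62J05; secondary 62J07, 90C11.

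*Key words and phrases.* Folded concave penalties, global optimization, linear complementarity, MCP, SCAD.

## 1. Introduction

The smoothly clipped absolute deviation (SCAD) penalty [Fan and Li (2001)] and the minimax concave penalty [MCP, Zhang (2010)] select variables while leaving large coefficients unshrunk. The price is a nonconvex objective. Kim, Choi and Oh (2008) and Zou and Li (2008) developed local algorithms for it, and Loh and Wainwright (2015) gave conditions under which its local solutions are statistically accurate. Liu, Yao and Li (2016), henceforth LYL, showed how to compute a global solution.

Their method builds on work in quadratic programming. Giannessi and Tomasin (1973) observed that a quadratic objective agrees with a linear function on its Karush–Kuhn–Tucker (KKT) system. This turns a quadratic program into a linear program with complementarity constraints (LPCC). Vandenbussche and Nemhauser (2005) used the observation for box constraints, and Xia, Vera and Zuluaga (2020) used it to obtain a mixed integer linear program (MIP) for bounded polyhedra.

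The problem considered by LYL, and here, is

$$
\min_{\beta\in\Lambda}\ \mathcal L(\beta):=\mathbb L(\beta)+n\sum_{i=1}^d P(|\beta_i|),
\qquad
\mathbb L(\beta):=\tfrac12\beta^\top Q\beta+q^\top\beta. \tag{1.1}
$$

Here $n$ is the sample size, $P$ is the SCAD penalty or the MCP, and $\Lambda=\{\beta\in\mathbb R^d:\mathcal A^\top\beta\le\mathbf b\}$. The matrix $Q$ is symmetric and may be indefinite. As in LYL, we assume that (1.1) has a global minimizer, and we denote its value by $\mathcal L^*$. LYL also require $\mathcal A\in\mathbb R^{d\times m}$ to have full rank with $m<d$. We allow any $\mathcal A$.

The main result of LYL consists of their Theorems 3.2–3.5 and the quadratic reformulations on which these rest. It says that (1.1) is equivalent to an explicit quadratic program, to an LPCC and to a MIP, and can therefore be solved globally in finitely many steps. This paper makes two contributions.

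(a) We prove this result for both penalties at once, passing directly from (1.1) to the LPCC. The quadratic program becomes a by-product.

(b) We show that the signs of the constraint multipliers are irrelevant to exactness. Dropping them gives an exact reformulation that rests only on Fermat's rule and linear algebra.

Section 2 writes the penalties in terms of hinges. Section 3 states the reformulations, and Section 4 compares the argument with earlier ones. Section 5 concludes, and Section 6 contains the remaining proofs.

## 2. Setting, examples and hinge reformulation of the penalties

Write $t_+=\max\{t,0\}$, and let $\mathbf 1$ be a vector of ones. For vectors, $0\le x\perp y\ge0$ means that $x_i\ge 0$, $y_i\ge0$ and $x_iy_i=0$ for every $i$.

### 2.1. Examples

Least squares is the case $Q=X^\top X$, $q=-X^\top y$. The absolute, quantile and support vector machine losses fit (1.1) after unpenalized slack variables are added.

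The penalty is handled one coordinate at a time below. Its type and parameters may therefore vary with the coordinate, and an unpenalized coordinate simply receives no auxiliary variables. We use a common penalty to keep the notation short.

### 2.2. The SCAD penalty and the MCP as squared hinges

Fix $\lambda>0$. Let $\kappa=a-1$ for SCAD, where $a>1$, and let $\kappa=a$ for the MCP, where $a>0$. Put

$$
\tau=a\lambda,\qquad \sigma=\tau-\kappa\lambda ,
$$

so that $\sigma=\lambda$ for SCAD and $\sigma=0$ for the MCP. Both penalties are defined by $P(0)=0$ and

$$
P'(\theta)=\min\Big\{\lambda,\frac{(\tau-\theta)_+}{\kappa}\Big\}.
$$

In terms of the hinges $u=(\tau-\theta)_+$ and $v=(\sigma-\theta)_+$, this reads

$$
P'(\theta)=\frac{u-v}{\kappa},\qquad
P(\theta)=c-\frac{u^2-v^2}{2\kappa},\qquad
c:=\frac{\tau^2-\sigma^2}{2\kappa}. \tag{2.1}
$$

We use (2.1) to define $P$ on all of $\mathbb R$. It is nondecreasing and continuously differentiable.

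**Proposition 2.1.** *Let $\theta\in\mathbb R$.*

(a) *We have*

$$
2P(\theta)-\theta P'(\theta)=2c-\tau P'(\theta)-\lambda(\sigma-\theta)_+ . \tag{2.2}
$$

(b) *The system*

$$
\kappa g+\theta-\tau=s-t,\qquad 0\le s\perp g\ge0,\qquad 0\le t\perp\lambda-g\ge0
$$

*has the unique solution $g=P'(\theta)$, $s=(\theta-\tau)_+$, $t=(\sigma-\theta)_+$.*

*Proof.* (a) Since $u^2=u(\tau-\theta)$ and $v^2=v(\sigma-\theta)$,

$$
2\kappa\,(c-P(\theta))=u^2-v^2=(\tau-\theta)(u-v)+(\tau-\sigma)v .
$$

Divide by $\kappa$ and rearrange.

(b) The system holds exactly in the following three cases, which are the three pieces of the graph of $P'$:

- $g=0$, $t=0$ and $s=\theta-\tau\ge0$;
- $0<g<\lambda$, $s=t=0$ and $\theta=\tau-\kappa g\in(\sigma,\tau)$;
- $g=\lambda$, $s=0$ and $t=\sigma-\theta\ge0$. ∎

To remove the absolute values from (1.1), consider the smooth problem

$$
\min_{\beta,h}\ \Phi(\beta,h):=\mathbb L(\beta)+n\sum_{i=1}^dP(h_i)
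\quad\text{s.t.}\quad \beta\in\Lambda,\quad h\ge\beta,\quad h\ge-\beta. \tag{2.3}
$$

Because $P$ is nondecreasing, $\Phi(\beta,h)\ge\mathcal L(\beta)$ on the feasible set, with equality when $h_i=|\beta_i|$ for all $i$. Hence (2.3) has minimum $\mathcal L^*$, and the $\beta$-parts of its minimizers are exactly the global minimizers of (1.1).

We also use the classical multiplier rule for linear constraints. Its short proof is included in Section 6.

**Lemma 2.2.** *If $x$ minimizes a differentiable function $f$ over $\{x:G^\top x\le e\}$, then there is a vector $y$ with $\nabla f(x)+Gy=0$ and $0\le y\perp e-G^\top x\ge0$.*

## 3. Global optimization by linear reformulations

### 3.1. Equivalence to a linear program with complementarity constraints

The LPCC has variables $\beta,g,h,\gamma_1,\dots,\gamma_4\in\mathbb R^d$ and $\rho\in\mathbb R^m$. It minimizes

$$
\ell:=\tfrac12q^\top\beta-\tfrac12\mathbf b^\top\rho-\tfrac12n\tau\mathbf 1^\top g-\tfrac12\lambda\mathbf 1^\top\gamma_4 \tag{3.1}
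$$

subject to

$$
\begin{cases}
Q\beta+q+\gamma_1-\gamma_2+\mathcal A\rho=0,\qquad ng=\gamma_1+\gamma_2,\\
0\le\gamma_1\perp h-\beta\ge0,\qquad 0\le\gamma_2\perp h+\beta\ge0,\\
0\le\rho\perp\mathbf b-\mathcal A^\top\beta\ge0,
\end{cases} \tag{3.2}
$$

and

$$
\begin{cases}
n(\kappa g+h-\tau\mathbf 1)=\gamma_3-\gamma_4,\\
0\le\gamma_3\perp g\ge0,\qquad 0\le\gamma_4\perp\lambda\mathbf 1-g\ge0 .
\end{cases} \tag{3.3}
$$

The associated quadratic program is

$$
\begin{aligned}
&\min_{\beta,g,h}\ F:=\mathbb L(\beta)+n\sum_{i=1}^d\Big\{\frac\kappa2g_i^2+(h_i-\tau)g_i\Big\}\\
&\text{s.t.}\quad\beta\in\Lambda,\quad h\ge\beta,\quad h\ge-\beta,\quad 0\le g\le\lambda\mathbf 1 .
\end{aligned} \tag{3.4}
$$

**Theorem 3.1.** (a) *The LPCC (3.1)–(3.3) has minimum $\mathcal L^*-ndc$. The $\beta$-parts of its minimizers are exactly the global minimizers of (1.1).*

(b) *Program (3.4) has the same minimum as the LPCC. Its minimizers are exactly the $(\beta,g,h)$-parts of the minimizers of the LPCC.*

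The following variant can be proved without Lemma 2.2.

**Proposition 3.2.** *Theorem 3.1 remains true if the conditions $\gamma_1,\gamma_2,\rho\ge0$ are deleted from (3.2), while all other inequalities and all vanishing products are kept.*

### 3.2. Mixed integer reformulation

Given $\mathcal M>0$, form a MIP by replacing each of the $4d+m$ scalar conditions $0\le x\perp y\ge0$ with

$$
0\le x\le\mathcal Mz,\qquad 0\le y\le\mathcal M(1-z),\qquad z\in\{0,1\}.
$$

**Theorem 3.3.** *For all sufficiently large $\mathcal M$, the MIP has minimum $\mathcal L^*-ndc$, and the $\beta$-part of each of its minimizers solves (1.1) globally. A minimizer can be found by solving at most $2^{4d+m}$ linear programs.*

*Proof.* Apart from $z$, the feasible points of the MIP are those feasible points of the LPCC at which both members of every complementary pair are at most $\mathcal M$. Fix a minimizer of the LPCC. It is among these points once $\mathcal M$ is large, so Theorem 3.1(a) gives the first assertion.

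Fixing all binary variables leaves a linear program that is either infeasible or bounded below by $\mathcal L^*-ndc$. The simplex method with the rule of Bland (1977) detects infeasibility or finds an optimum in finitely many steps. Take the best of these optima. ∎

Finite termination does not depend on knowing a valid $\mathcal M$. One may omit the upper bounds and let each $z$ specify which member of its pair vanishes. Theorem 3.3 and its proof also apply to the variant in Proposition 3.2, with $|x|\le\mathcal Mz$ for the multipliers of free sign.

### 3.3. The original programs for the SCAD penalty and the MCP

For SCAD, (3.4) and (3.1)–(3.3) are the programs in LYL's Corollary 2.2 and Theorem 3.2. This gives their Theorems 3.2 and 3.3.

For the MCP, $c=a\lambda^2/2$, and LYL use the variables

$$
\bar g=a(\lambda\mathbf 1-g),\qquad \eta_1=\gamma_1,\quad \eta_2=\gamma_2,\quad \eta_3=\gamma_4/a,\quad \eta_4=\gamma_3/a .
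$$

Substitution turns $F+ndc$ into their quadratic objective

$$
\mathbb L(\beta)+\frac n{2a}\bar g^\top\bar g-\frac na\bar g^\top h+n\lambda\mathbf 1^\top h,
\qquad 0\le\bar g\le a\lambda\mathbf 1 .
$$

The constraints that involve $g$ in the LPCC become

$$
\begin{gathered}
n(\lambda\mathbf 1-\bar g/a)=\eta_1+\eta_2,\qquad \frac na(\bar g-h)=\eta_3-\eta_4,\\
0\le\eta_3\perp\bar g\ge0,\qquad 0\le\eta_4\perp a\lambda\mathbf 1-\bar g\ge0 .
\end{gathered}
$$

By the equation in (3.3), $\ell+ndc$ equals their linear objective

$$
\tfrac12q^\top\beta-\tfrac12\mathbf b^\top\rho-\tfrac12a\lambda\mathbf 1^\top\eta_4+\tfrac12n\lambda\mathbf 1^\top h .
$$

The proof of Theorem 3.3 applies unchanged in these variables, so their Theorems 3.4 and 3.5 follow.

LYL's displayed programs print the first of these constraints with $-\lambda\mathbf 1$ in place of $\lambda\mathbf 1$, which would make them infeasible. The sign above is the one derived in their proof.

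## 4. Comparison with the earlier proofs

For each penalty, LYL establish a variational representation, form a quadratic program in $3d$ variables, derive its KKT system and rewrite its objective on that system. The shortest earlier route known to us is the same chain, with the last two steps supplied by Giannessi and Tomasin (1973, Theorem 2.4); see Xia, Vera and Zuluaga (2020, Section 2.1).

Here Theorem 3.1(a) follows from the scalar Proposition 2.1 and one inner product. The variable $g$ is not optimized, since (3.3) merely records $g_i=P'(h_i)$. The MCP needs no separate argument. Moreover, the earlier route relies on the KKT theorem, whereas Proposition 3.2 reaches an exact MIP without it. Lemma 2.2 is needed only to obtain LYL's particular sign constraints.

The saving concerns the full passage from (1.1) to the MIP. For the isolated step from a given quadratic program to its LPCC, the argument of Giannessi and Tomasin is already just the multiplier rule and an inner product, and we do not claim to shorten it.

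Several ingredients are borrowed:

- Taking the inner product of the stationarity equation with the solution is the device of Giannessi and Tomasin.
- The programs, including the variable $h$ and the binary encoding, are those of LYL.
- Zhang (2010) treated both penalties as quadratic splines, and Kim, Choi and Oh (2008) used a convex–concave decomposition of SCAD.
- The proof of Lemma 2.2 is the standard projection proof of Farkas' lemma; see Dax (1997) for a discussion.

Our contribution is to use (2.2) to apply the linearization to the penalized objective itself.

The proof also repairs a step in LYL, who justify the KKT conditions by linear independence of the active constraints. This can fail under their assumptions. Take $d=2$, $Q=I$, $q=0$ and $\Lambda=\{\beta:\beta_1\le0\}$. The minimizer has $\beta=h=0$, where the three constraints $\beta_1\le0$, $\beta_1\le h_1$ and $-\beta_1\le h_1$ are active in only two variables. Their conclusion is unaffected, because Lemma 2.2 needs no independence.

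## 5. Conclusion

The mixed integer reformulation of (1.1) has a simple cause. Stationarity expresses the objective through linear terms and the quantities $2P(h_i)-h_iP'(h_i)$. For squared hinges, these quantities are linear in the hinges themselves.

This view also reveals a redundancy. For the MCP, $\sigma=0$ and $h\ge0$ force $\gamma_4=0$ by Proposition 2.1(b), so $3d+m$ binary variables suffice. The worst-case enumeration remains exponential. We have not revisited LYL's approximation bound, their stability analysis or their experiments.

## 6. Proofs of Theorem 3.1, Proposition 3.2 and Lemma 2.2

*Proof of Theorem 3.1.* (a) By Proposition 2.1(b), the constraints (3.3) say precisely that

$$
g_i=P'(h_i),\qquad \gamma_{3,i}=n(h_i-\tau)_+,\qquad \gamma_{4,i}=n(\sigma-h_i)_+ . \tag{6.1}
$$

With this $g$, system (3.2) is the conclusion of Lemma 2.2 for problem (2.3). So every minimizer $(\beta,h)$ of (2.3) extends to a feasible point of the LPCC.

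Now take any feasible point of the LPCC. Its $(\beta,h)$-part is feasible for (2.3). The vanishing products in (3.2) give

$$
\beta^\top(\gamma_1-\gamma_2)=h^\top(\gamma_1+\gamma_2)=nh^\top g,
\qquad \beta^\top\mathcal A\rho=\mathbf b^\top\rho .
$$

The inner product of the first equation in (3.2) with $\beta$ therefore reads

$$
2\mathbb L(\beta)=q^\top\beta-\mathbf b^\top\rho-nh^\top g .
$$

Add $2n\sum_iP(h_i)$ to both sides, and use (6.1) and (2.2):

$$
2\Phi(\beta,h)
=q^\top\beta-\mathbf b^\top\rho+n\sum_{i=1}^d\big\{2P(h_i)-h_iP'(h_i)\big\}
=2\ell+2ndc .
$$

Thus the LPCC minimizes $\Phi-ndc$ over a subset of the feasible set of (2.3) that contains all minimizers of (2.3). Its minimum is $\mathcal L^*-ndc$, and the $(\beta,h)$-parts of its minimizers are exactly the minimizers of (2.3). This proves (a).

(b) The strictly convex function $g\mapsto\frac\kappa2g^2+(\theta-\tau)g$ is minimized over $[0,\lambda]$ at the point nearest to $(\tau-\theta)/\kappa$, which is $g=P'(\theta)$. There $\kappa g=u-v$. Also $g(\tau-\theta)=gu$, because $g=0$ when $\theta>\tau$. The minimum is therefore

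$$
g\Big(\frac{u-v}2-u\Big)=-\frac{u^2-v^2}{2\kappa}=P(\theta)-c .
$$

Summing over the coordinates gives

$$
\min_{0\le g\le\lambda\mathbf 1}F(\beta,g,h)=\Phi(\beta,h)-ndc, \tag{6.2}
$$

attained only at $g_i=P'(h_i)$. So (3.4) has minimum $\mathcal L^*-ndc$, and its minimizers are the minimizers of (2.3) completed by $g_i=P'(h_i)$. By the proof of (a), these are the $(\beta,g,h)$-parts of the minimizers of the LPCC. ∎

*Remark.* LYL note that (1.1) has a minimizer whenever $\Lambda$ is nonempty and $\mathbb L$ is bounded below on it. This follows from (6.2), which does not use the existence assumption, and the theorem of Frank and Wolfe (1956) applied to (3.4). That theorem states that a quadratic function bounded below on a nonempty polyhedron attains its infimum there.

*Proof of Proposition 3.2.* The derivation of $\Phi=\ell+ndc$ did not use the signs of $\gamma_1,\gamma_2,\rho$. It remains to extend each minimizer of (2.3) to a feasible point of the variant.

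At a minimizer, one can move a little in both directions along any vector orthogonal to all active constraint normals. So $\nabla\Phi$ is orthogonal to every such vector, and hence lies in the span of those normals. The coefficients of $-\nabla\Phi$ supply $\gamma_1,\gamma_2,\rho$, with zeros for the inactive constraints. Equation (6.1) supplies the remaining variables. ∎

*Proof of Lemma 2.2.* Let $K$ be the convex cone generated by the columns $G_j$ of the constraints active at $x$, with $K=\{0\}$ if there are none.

The cone $K$ is closed. Indeed, a positive combination of dependent generators can be shortened by subtracting a multiple of a linear dependence until a coefficient first vanishes. So $K$ is a finite union of cones with independent generators, and each of these is closed.

Let $r$ be the point of least norm in $\nabla f(x)+K$. By convexity,

$$
r^\top(\nabla f(x)+k)\ge\|r\|_2^2\qquad\text{for all }k\in K .
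$$

Taking $k=tG_j$ with $t\to\infty$ gives $G_j^\top r\ge0$ for every active $j$. Hence $x-\varepsilon r$ is feasible for small $\varepsilon>0$, and minimality of $x$ gives $r^\top\nabla f(x)\le0$. Taking $k=0$ now forces $r=0$. Thus $-\nabla f(x)\in K$, which is the assertion. ∎
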